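# A short proof of the Kopper–Müller renormalization theorem for φ⁴₄ on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that massive $\varphi^4_4$ theory on a Riemannian manifold is perturbatively renormalizable, with the tree decay, powers of logarithms and convergence rate found by Kopper and Müller. We prove one estimate for arbitrary test functions with arbitrary pointwise majorants. A Taylor remainder is then just another test function, and the right side of the flow equation has to be estimated only once.

## 1. Introduction

**Known results.** Kopper and Müller [KM] carried the flow-equation method of Polchinski [P] and Keller–Kopper–Salmhofer [KKS] over to Riemannian four-manifolds. Their main theorem, Propositions 1–3 of [KM], concerns the connected amputated Schwinger functions smeared with heat kernels. These obey power-counting bounds with tree decay, uniformly in the ultraviolet cutoff. They converge when that cutoff is removed, and stay bounded when the infrared cutoff is removed.

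Other treatments of renormalization on curved spaces use BPHZ subtractions [Bu], the Epstein–Glaser method [BF, HW], or heat kernel asymptotics on compact manifolds [Co, DZ]. They do not give these bounds. Later position-space flow arguments extend the tree calculus of [KM] in flat settings [BK, Bo], or treat subcritical models [BLM, §3]. Flat-space bounds for general test functions were announced without proof in [K]. To my knowledge, the proof in [KM] is the only existing proof of their theorem.

**What is new.** The proof in [KM] is an induction on nine estimates, followed by an induction on six more for the cutoff derivative. It is long because a Taylor remainder of a heat kernel is not a heat kernel. This forces a second class of test functions, telescoping along trees, twice-rooted trees, Gaussian comparisons along geodesics, and repeated case distinctions between scales.

Three changes remove all of these devices.

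1. The induction hypothesis covers all test functions, through arbitrary majorants. It therefore applies directly to Taylor remainders.
2. Tree weights are averaged over their time parameters instead of maximized. Joining two trees is then an identity.
3. The cutoff derivative satisfies the same estimate with one exponent shifted by $1/2$, so it is treated simultaneously.

The result is Theorem 1, whose whole proof is Section 3. I keep from [KKS, KM] the induction order, the mixed boundary conditions, the splitting $K_t=K_{t/2}*K_{t/2}$ and the use of trees. Scaled $C^k$ norms combined with Taylor subtraction are familiar from constructive renormalization; see [BS].

**Scope.** Section 4 deduces the theorem of [KM], and shows that two details of its printed statement need correction. Section 5 is a complement on the symmetry of the counterterms, a point that [KM] pass over. I do not treat their Proposition 4, a supplement on the form of the counterterms that rests on an unproved regularity assumption.

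## 2. Setting and statement

### The heat kernel

Let $M$ be a complete connected Riemannian four-manifold with distance $d$, and write $d_x=d(x,\cdot)$. Let $K_t$ be its heat kernel. We use the same geometric input as [KM, §2]: $\int K_t(x,y)\,dy=1$, and for all $\theta>1$ and $t_0<\infty$ there is a $C$ such that

$$K_t\ge C^{-1}t^{-2}e^{-\theta d^2/4t},\qquad t^{j/2}|\nabla^jK_t|\le Ct^{-2}e^{-d^2/(4\theta t)}\qquad(t\le t_0,\ 0\le j\le3).\tag{1}$$

These classical bounds hold when the curvature and its first two covariant derivatives are bounded and the injectivity radius is positive [CY, LY, D, CLY].

Define the local norm

$$\|\varphi\|_\tau(y)=\max_{0\le j\le3}\ \sup_{d(y,z)\le\sqrt\tau}\tau^{j/2}|\nabla^j\varphi(z)|.$$

It is a function of $y$, and it increases with $\tau$. Taking $\theta$ close to $1$ in (1) gives, for any $\delta>0$, $r\ge0$ and $t\le t_0$,

$$(1+d/\sqrt t)^rK_t\le CK_{(1+\delta)t},\qquad \|K_t(\cdot,v)\|_{2t}\le CK_{(1+\delta)t}(\cdot,v).\tag{2}$$

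Put

$$\bar t=\min(t,1),\qquad t_\delta=t+\delta\bar t,\qquad k_v=K_{t/2}(\cdot,v),\qquad h_v=K_{t_\delta/2}(\cdot,v).$$

Then for all $t>0$,

$$K_t\le C\bar t^{-2},\qquad \|k_v\|_{\bar t}\le Ch_v.\tag{3}$$

For $t\le1$ this follows from (1) and (2). For $t>1$, convolve the case $t=1$ with a heat kernel.

### The flow equation

Fix $m>0$ and a cutoff $0<\varepsilon\le1$. The propagator is $C^{\varepsilon,t}=\int_\varepsilon^tC_s\,ds$, where $C_s=e^{-m^2s}K_s$.

Write $L^t_{n,l}(x;\varphi)$ for the connected amputated $n$-point function of loop order $l$, with its first argument at $x$ and the others smeared with $\varphi=(\varphi_2,\dots,\varphi_n)$. The dependence on $\varepsilon$ is suppressed. The function is zero if $n$ is odd, if $l<0$, or if $(n,l)=(2,0)$. With a dot for $\partial_t$, Polchinski's equation reads

$$\begin{aligned}\dot L^t_{n,l}(x;\varphi)=e^{-m^2t}\int dv\,\Big[&\tfrac12L^t_{n+2,l-1}(x;\varphi,k_v,k_v)\\&-\sum L^t_{|I|+2,l_1}(x;\varphi_I,k_v)\int dz\,\varphi_j(z)\,L^t_{|J|+1,l_2}(z;\varphi_{J\setminus j},k_v)\Big].\end{aligned}\tag{4}$$

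The sum is over $l_1+l_2=l$ and $I\sqcup J=\{2,\dots,n\}$ with $J\ne\emptyset$, and $j=\min J$.

The boundary conditions are those of [KM, §5]. At $t=\varepsilon$ the functions are local:

$$L^\varepsilon_{2,l}=(a_l\varphi-f_l\cdot\nabla\varphi-b_l\cdot\nabla^2\varphi)(x),\qquad L^\varepsilon_{4,l}=(c_l\varphi_2\varphi_3\varphi_4)(x),\qquad L^\varepsilon_{n,l}=0\quad(n\ge6).\tag{5}$$

Let $\xi_x(y)\in T_xM$ be the initial velocity of a minimizing geodesic $[0,1]\to M$ from $x$ to $y$. It is unique for almost every $y$, and $|\xi_x|=d_x$. At $t=1$ we prescribe the *renormalization data*

$$L^1_{4,l}(x;1,1,1),\qquad L^1_{2,l}(x;\xi_x^{\otimes r})\quad(r=0,1,2).\tag{6}$$

The first of these, at $l=0$, is the coupling $\lambda(x)$. The data may be any smooth symmetric tensor fields that are bounded uniformly in $x$ and $\varepsilon$. They may depend on $\varepsilon$ in a $C^1$ way, with derivative uniformly $O(\varepsilon^{-1/2})$.

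**Existence and uniqueness.** Order the pairs $(n,l)$ by $n+2l$, and then by $l$. The right side of (4) contains only earlier pairs, so $L_{n,l}$ is obtained by integration from (5). Each bare coefficient in (5) shifts only its own quantity in (6), because $\nabla^j\xi_x^{\otimes r}(x)=0$ for distinct $j,r\le2$. Hence (4)–(6) has exactly one solution. In particular, the Schwinger functions of any bare action satisfying (5) and (6) are this solution.

For fixed $\varepsilon$, the recursion produces finite sums of integrals of bounded coefficients against heat kernels of time at least $\varepsilon/2$, differentiated at most twice. These integrals converge absolutely and are $C^1$ in $(\varepsilon,t)$. They make sense for Borel test functions of polynomial growth, which must also be $C^2$ near $x$ when $n=2$. All test functions below are of this kind, and all majorants have polynomial growth.

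### Trees

A *tree with $n$ legs* is a finite rooted tree $T$ with legs $1,\dots,n$ attached to its vertices, leg $1$ at the root. Each vertex has degree at most four, counting both edges and legs. Each edge $e$ has a time $s_e$. Put $E_s=e^{-m^2s}K_{s_\delta}$ and

$$W_T(x;u_2,\dots,u_n)=\int\prod_{e=\{a,b\}}E_{s_e}(z_a,z_b)\prod_{i=2}^nu_i(z_{a(i)})\prod_{a\ne\mathrm{root}}dz_a,\qquad z_{\rm root}=x,$$

where $a(i)$ is the vertex carrying leg $i$.

An *$(n,l,t)$-weight* is an average $W=\int W_T\,d\mu(T)$. Here $\mu$ is a probability measure on trees with $n$ legs, at most $n/2+l-2$ edges, and all times in $[\varepsilon,t]$.

### The theorem

Let $r\in\{0,1,2,3\}$. Say that $u=(u_2,\dots,u_n)$ *dominates $\varphi$ to order $r$ at $(x,\tau)$* if $\|\varphi_i\|_\tau\le u_i$ for $i\ge3$, and

$$\|\varphi_2\|_\tau\le u_2\quad\text{if }r=0,\qquad\qquad|\varphi_2|\le d_x^{\,r}u_2\quad\text{if }r\ge1.$$

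The index $\kappa\in\{0,1\}$ counts cutoff derivatives. Put

$$\Lambda_\tau=\begin{cases}1+\log(1/\tau),&\kappa=0,\\1+\log(1/\varepsilon),&\kappa=1,\end{cases}\qquad p=\begin{cases}l-1,&n=2,\ \text{ or }\ n=4\text{ and }r>\kappa,\\l,&\text{otherwise.}\end{cases}$$

A negative power of $\Lambda_\tau$ is read as zero.

**Theorem 1.** *Fix $n,l,r,\kappa$ and $\delta\in(0,1)$, with $r\in\{0,3\}$ if $n=2$.*

**(A)** *For all $\varepsilon\le\tau\le t\le1$ there is an $(n,l,t)$-weight $W$, independent of $x,\varphi,u$, such that*

$$|\partial_\varepsilon^\kappa L^t_{n,l}(x;\varphi)|\le C(\varepsilon\tau)^{-\kappa/2}\Lambda_\tau^p\,W(x;u)\times\begin{cases}\tau^{-1},&n=2,\ r=0,\\t^{(n+r-4)/2},&\text{otherwise,}\end{cases}\tag{7}$$

*whenever $u$ dominates $\varphi$ to order $r$ at $(x,\tau)$. The constant $C$ depends only on $n,l,\delta$, the constants in (1), and the bounds on the data.*

**(B)** *Let $r=0$, let $u$ be bounded, and let $\varepsilon\le\tau\le1<t\le\infty$. Then (7) holds with the power of $t$ replaced by $1$, provided some edges may carry the kernel $G_t=\int_1^tE_s\,ds$. The other edges have times in $[\varepsilon,1]$. The averaging measure does not depend on $t$, and $C$ may also depend on $m$.*

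## 3. Proof of Theorem 1

To *prune* a tree is to remove, repeatedly, non-root leaves that carry no leg. Since $\int E_s(y,z)\,dz\le1$, pruning can only increase the weight.

**Lemma 2.** *Let all $u_i\ge0$.*

1. *If $T'$ is $T$ without its last two legs, then $\int W_T(x;u,h_v,h_v)\,dv\le C\bar t^{-2}W_{T'}(x;u)$.*
2. *Form $T$ by fusing the last legs of $T_1$ and $T_2$ into an edge of time $t$, and labelling the root leg of $T_2$ by $j$. Then*
$$e^{-m^2t}\int dv\,W_{T_1}(x;u_I,h_v)\int dz\,u_j(z)\,W_{T_2}(z;u_{J\setminus j},h_v)=W_T(x;u).$$
3. *If all times are at most $t\le1$, multiplying one $u_i$ by $(\sqrt t+d_x)^r$ costs a factor $Ct^{r/2}$ and the replacement of $\delta$ by $2\delta$.*
4. *If $n\le4$ and some of the $u_i$ are replaced by the constants $u_i(x)$, the weight is at most $W_{T'}(x;u)$, for a tree $T'$ whose edges are among those of $T$.*

*Proof.* Parts 1 and 2 follow from $\int h_v(y)h_v(z)\,dv=K_{t_\delta}(y,z)$ and (3).

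For part 3, bound $1+d(x,z_{a(i)})/\sqrt t$ by the product of the factors $1+d(z_a,z_b)/\sqrt{s_e}$ along the path from the root, and use (2).

For part 4, move those legs to the root and prune. The edges at any vertex then lead to distinct legs, so all degrees are at most $n\le4$. ∎

We prove (A) by induction on $(n,l)$, for all $\delta,r,\kappa$ together. The doubling of $\delta$ in Lemma 2 is therefore harmless. We write $\lesssim$ for $\le C$.

Like $C$, the weight $W$ may change from line to line, but it never depends on $x,\varphi,u$. Sums and integrals of weights are handled by the rule $\int\alpha_sW_s\,ds=(\int\alpha_s\,ds)\,W$ for $\alpha_s\ge0$. All our measures are built from this rule and the operations of Lemma 2, so they depend measurably on the parameters.

### Step 1. The right side of the flow equation

Let $\varepsilon\le\tau\le t\le1$, and let $u$ dominate $\varphi$ to any order $r\le3$ at $(x,\tau)$. We claim that

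$$|\partial_\varepsilon^\kappa\dot L^t_{n,l}(x;\varphi)|\lesssim(\varepsilon\tau)^{-\kappa/2}\,t^{(n+r-6)/2}\Lambda_\tau^q\,W(x;u),\qquad q=\begin{cases}l,&n\ge6,\\l-2,&n=2,\ r>\kappa,\\l-1,&\text{otherwise.}\end{cases}\tag{8}$$

Insert the induction hypothesis into (4), using $\|k_v\|_\tau\le\|k_v\|_t\le Ch_v$. The averaging measures do not depend on $v$ or $z$, so Lemma 2 applies tree by tree.

By Lemma 2(1), the linear term has the power $t^{(n+r-2)/2}\,t^{-2}$. Its logarithmic degree is at most $l-1$, and is $l-2$ if $n=2$ and $r>\kappa$.

Now take a product whose factors have $n_1$ and $n_2$ legs, where $n_1+n_2=n+2$. A two-point factor is tested on $k_v$ alone, so for it we use (7) with $\tau=t$. Each factor thus contributes $t^{(n_i-4)/2}$, which makes $t^{(n-6)/2}$ in all. Lemma 2(2) joins the two trees. The remaining factor $t^{r/2}$ arises in one of two ways:

- If $2\in I$, it comes from the induction hypothesis for the first factor.
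- If $2\in J$, then $j=2$, and it comes from $|\varphi_2(z)|\le d(x,z)^ru_2(z)$ and Lemma 2(3).

A derivative $\partial_\varepsilon$ falls on one factor at a time, and contributes at most $(\varepsilon\tau)^{-1/2}$. The logarithmic degree is at most $l$ minus the number of two-point factors. There is one such factor if $n=4$, and there are two if $n=2$. This proves (8). For the first pair, $(n,l)=(4,0)$, the right side of (4) is zero.

### Step 2. The case $t=\tau$

Put $\gamma=(n+r-4-\kappa)/2$. With both scales equal to $s$, estimate (8) reads

$$|\partial_\varepsilon^\kappa\dot L^s_{n,l}(x;\varphi)|\lesssim\varepsilon^{-\kappa/2}s^{\gamma-1}\Lambda_s^q\,W(x;u).\tag{9}$$

We must prove

$$|\partial_\varepsilon^\kappa L^\tau_{n,l}(x;\varphi)|\lesssim\varepsilon^{-\kappa/2}\tau^{\gamma}\Lambda_\tau^p\,W(x;u).\tag{10}$$

We always have $q\le p$. Integration produces an extra logarithm only if $\gamma=0$, that is, if $(n,r)=(4,\kappa)$ or $(2,2+\kappa)$. In both cases $q+1=p$.

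**(a) Irrelevant terms: $n+r\ge5$.** Here $\gamma\ge0$, and the bare term (5) vanishes on $\varphi$. Hence

$$L^\tau_{n,l}(x;\varphi)=\int_\varepsilon^\tau\dot L^s_{n,l}(x;\varphi)\,ds.$$

Domination at scale $\tau$ implies domination at every scale $s\le\tau$, so (9) applies, and its integral is bounded by (10). Note that $\gamma=0$ occurs here only for $\kappa=1$, when $\Lambda_s$ is constant and $\int_\varepsilon^\tau ds/s\le\Lambda_\tau$.

For $\kappa=1$ there is also the boundary term $-\dot L^\varepsilon_{n,l}(x;\varphi)$. By (8) with $\kappa=0$, it is $\lesssim\varepsilon^{-1/2}\varepsilon^\gamma\Lambda_\tau^qW$. This suffices, since $\varepsilon^\gamma\le\tau^\gamma$.

**(b) The monomials in (6).** Here $n+r\le4$, so $\gamma\le0$. The tuple $(1,1,1)$ is dominated by $u=1$ to order $0$, and the components of $\xi_x^{\otimes r}$ are dominated by $u=1$ to order $r$. This holds at every scale. So (9) holds for all $s\in[\varepsilon,1]$, with $W\le1$.

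Write $L^\tau=L^1-\int_\tau^1\dot L^s\,ds$. The data contribute $O(\varepsilon^{-\kappa/2})$, and $\Lambda_s\le\Lambda_\tau$ in the integral. We obtain (10) for these monomials, with $W$ replaced by $1$.

**(c) The case $n=2$, $r=0$.** Write

$$\varphi=\sum_{j=0}^2\frac1{j!}\nabla^j\varphi(x)\cdot\xi_x^{\otimes j}+R.$$

Then

$$|\nabla^j\varphi(x)|\le\tau^{-j/2}u(x),\qquad|R|\le3\tau^{-3/2}d_x^{\,3}\,(u(x)+u).$$

Where $d_x\le\sqrt\tau$, the bound on $R$ is Taylor's formula along a geodesic. Elsewhere it is the triangle inequality.

Apply (b) to the monomials, and (a) with $r=3$ to $R$. In the term of order $j\le3$, the factor $\tau^{-j/2}$ cancels the gain $\tau^{j/2}$ in (10). The number $u(x)$ is the weight of the one-vertex tree. This proves (10).

**(d) The case $n=4$, $r=0$.** Put $\varphi_i'=\varphi_i-\varphi_i(x)$. By multilinearity, $\varphi$ splits into the constant tuple $(\varphi_2(x),\varphi_3(x),\varphi_4(x))$, which is covered by (b), and the three tuples

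$$(\varphi_2',\varphi_3,\varphi_4),\qquad(\varphi_2(x),\varphi_3',\varphi_4),\qquad(\varphi_2(x),\varphi_3(x),\varphi_4').$$

For $s\le\tau$,

$$\|\varphi_i'\|_s\le\tau^{-1/2}(\sqrt s+d_x)\,(u_i(x)+u_i).$$

Indeed, the derivative terms in the norm gain at least $\sqrt{s/\tau}$. For the value of $\varphi_i'$, use the mean value theorem within distance $\sqrt\tau$ of $x$, and the triangle inequality elsewhere.

Apply (9) with $r=0$ to these majorants, and then Lemma 2(3) and 2(4). Each of the three tuples then satisfies (9) with $r=1$, multiplied by $\tau^{-1/2}$. The bare term vanishes on each of them, so the integration in (a) gives (10).

### Step 3. The case $\tau<t\le1$

Add to (10) the integral of (8) from $\tau$ to $t$. We have

$$\int_\tau^ts^{(n+r-6)/2}\,ds\lesssim\begin{cases}t^{(n+r-4)/2},&n+r\ge5,\\\Lambda_\tau,&n=4,\ r=0,\\\tau^{-1},&n=2,\ r=0.\end{cases}$$

In the middle case $q+1=p$. This closes the induction and proves (A).

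### Step 4. The case $t>1$

Induct in the same order. At a time $s\in[1,t]$, Step 1 applies with no powers of $s$, by (3). Two-point factors are now estimated at scale $1$. We get

$$|\partial_\varepsilon^\kappa\dot L^s_{n,l}(x;\varphi)|\lesssim(\varepsilon\tau)^{-\kappa/2}\Lambda_\tau^q\,\big(e^{-m^2s}W+W'\big)(x;u),$$

where each tree in $W'$ has one new edge $E_s$. Neither averaging measure depends on $s$.

Bound the old edges $G_s$ by $G_t$, and integrate over $s\in[1,t]$. The factor $e^{-m^2s}$ integrates to at most $m^{-2}$, and the new edge becomes $G_t$. Adding the bound at $t=1$ proves (B). The integrand is $O(e^{-m^2s})$, locally uniformly in $\varepsilon$, so $t=\infty$ is included. ∎

## 4. The theorem of Kopper and Müller

The test functions of [KM] are $\varphi_i=K_{\tau_i}(\cdot,y_i)$ for $2\le i\le\nu$, and $\varphi_i=1$ for $\nu<i\le n$. Here $\varepsilon<\tau_i\le t_0$, the range of the heat kernel bounds.

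Their weight $\mathcal F$ is a sum over trees with root $x$, leaves $y_2,\dots,y_\nu$, and at most $N$ bivalent vertices. The root counts as bivalent when it meets exactly one line.

- The line ending at $y_i$ carries $K_{(1+\delta)\tau_i}$.
- An internal line carries $C_{(1+\delta)s}$ with $s\in[\varepsilon,\bar t]$, plus $\int_1^tC_{s'}\,ds'$ if $t>1$.
- Internal vertices are integrated, and the supremum over the times is taken.

For $\nu=1$ one sets $\mathcal F=1$.

**Corollary 3** ([KM, Propositions 1–3]). *Let $\varepsilon\le t\le\infty$ and $\tau=\min(1,t,\tau_2,\dots,\tau_\nu)$. Take $N=l+(n-\nu)/2$, increased by $n/2+l-2$ if $t>1$ and $l\ge1$. Then for $\kappa=0,1$,*

$$\begin{aligned}|\partial_\varepsilon^\kappa L^t_{n,l}(x;\varphi)|&\le C(\varepsilon\tau)^{-\kappa/2}\,\bar t^{\,(n-4)/2}\,\Lambda_\tau^{l}\,\mathcal F\qquad(n\ge4),\\|\partial_\varepsilon^\kappa L^t_{2,l}(x;\varphi)|&\le C(\varepsilon\tau)^{-\kappa/2}\,\tau^{-1}\Lambda_\tau^{l-1}\,\mathcal F.\end{aligned}$$

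*As $\varepsilon\to0$, each $L^t_{n,l}(x;\varphi)$ converges uniformly in $x$, with error $O(\varepsilon^{1/2}|\log\varepsilon|^l)$. The convergence holds for all test functions bounded in $C^3$.*

*Proof.* By (2), Theorem 1 applies with $r=0$, with $u_i=CK_{(1+\delta)\tau_i}(\cdot,y_i)$ for $i\le\nu$, and with $u_i=1$ otherwise. Delete the legs $i>\nu$ and prune. Pruning an edge $G_t$ costs at most $m^{-2}$. If $e$ edges remain, then

$$\sum_a(4-\deg a)=4(e+1)-2e-\nu\le2l+n-\nu.$$

All summands are nonnegative, so at most $l+(n-\nu)/2$ vertices are bivalent.

For $s\le1$, the kernels $E_s$ and $C_{(1+\delta)s}$ differ by a factor at most $e^{\delta m^2}$, which we absorb in $C$, as [KM] do. By (1),

$$G_t=K_\delta*\int_1^tC_s\,ds\lesssim C_{1+\delta}*\int_1^tC_s\,ds.$$

So each edge $G_t$ adds one bivalent vertex. For $l=0$ this addition is unnecessary, since $L_{n,0}$ is explicitly a sum of four-valent tree graphs with lines $C^{\varepsilon,t}$.

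An average is at most a supremum, so $W\lesssim\mathcal F$. Finally, $W\lesssim\prod_i\sup u_i$, and the bound for $\kappa=1$ is integrable at $\varepsilon=0$. This gives the convergence. ∎

The other estimates in Propositions 1 and 2 of [KM] serve to close their inductions; see the remark after their Proposition 1. The cases $r\ge1$ of Theorem 1 take their place.

**Two corrections.** Corollary 3 departs from the printed statement in two places where the printed version is false. Both counterexamples are on $\mathbb R^4$ with $\lambda=1$.

1. [KM] take $N=3l-2+\nu/2$ for $l\ge1$, and $N=0$ for $l=0$. For $\nu=n$ our $N$ is no larger. For $\nu<n$, however, $N$ must be allowed to depend on $n$. For example,
$$L^t_{6,0}(x;\varphi,1,1,1,1)=-4\varphi(x)\,C^{\varepsilon,t}1-6\,C^{\varepsilon,t}\varphi(x).$$
For $\varphi=K_t(\cdot,y)$ and $\delta<1$, this is not $O(K_{(1+\delta)t}(x,y))$ as $d(x,y)\to\infty$. A difficulty with this class of trees is also reported in [Bo].

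2. For $n\ge4$ and $\kappa=1$, [KM] print $t^{-1/2}$ in place of our $\tau^{-1/2}$. The two agree when all $\tau_i\ge t$. To see that $\tau^{-1/2}$ cannot be so replaced in general, change the data by adding $-\Delta$ to $L_{2,1}$. By (4), this changes $\partial_\varepsilon L^1_{4,1}(x;\varphi,1,1)$ by $-2\Delta C_\varepsilon\varphi(x)$. At $\varphi=K_{2\varepsilon}(\cdot,x)$ the change is of order $\varepsilon^{-3}$, while the printed bound is $O(\varepsilon^{-5/2}|\log\varepsilon|)$.

## 5. Complement: counterterms that come from an action

The two-point operator in (5) is the second variation of an action only if it is symmetric, that is, if $f_l=\operatorname{div}b_l$. When all the data (6) are prescribed freely, as in [KM], this can fail already at one loop. Theorem 1 holds in either case. For completeness we show that the same argument also produces a true bare action, if all $n$ arguments are smeared.

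**Theorem 4.** *Suppose that the curvature and its first two covariant derivatives are bounded, and that the injectivity radius is positive. For every smooth bounded $\lambda$ there is a bare interaction*

$$\int\Big(\frac{\lambda+c^\varepsilon}{4!}\phi^4+\frac12\sum_{i+j\le2}B^\varepsilon_{ij}(\nabla^i\phi,\nabla^j\phi)\Big),$$

*with smooth counterterms of order $\hbar$, whose connected amputated functions converge as $\varepsilon\to0$. The convergence holds at each loop order, for all $0<t\le\infty$ and all $\varphi_1,\dots,\varphi_n\in C^3_c(M)$.*

Integration by parts brings the quadratic part to the form $a\phi^2+b^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ used in [KM]. I do not claim that this action has bounded data (6).

*Proof.* Let $\eta_x$ be $\xi_x$ times a fixed smooth radial cutoff, equal to $1$ near $x$ and supported well inside the injectivity radius. Under our hypotheses the metric is uniformly $C^2$-bounded in normal coordinates [E]. So $\eta_x$ is uniformly bounded in $C^3$.

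Define densities $V^t_{n,l}(x;\varphi_1,\dots,\varphi_n)$ by

$$\dot V_{n,l}(x;\varphi)=\frac{e^{-m^2t}}2\int dv\Big[V_{n+2,l-1}(x;\varphi,k_v,k_v)-\sum V_{|I|+1,l_1}(x;\varphi_I,k_v)\int dz\,V_{|J|+1,l_2}(z;\varphi_J,k_v)\Big],$$

where now $I\sqcup J=\{1,\dots,n\}$. At $t=\varepsilon$, let $V_4$ be a multiple of $\prod_i\varphi_i(x)$, let $V_2=\sum_{i+j\le2}B^\varepsilon_{ij}(\nabla^i\varphi_1,\nabla^j\varphi_2)(x)$, and let the other densities vanish. Fix the coefficients by

$$V^1_{4,l}(x;1,1,1,1)=\delta_{l0}\lambda(x),\qquad V^1_{2,l}(x;\eta_x^{\otimes i},\eta_x^{\otimes j})=0\quad(i+j\le2).$$

As in Section 2 there is a unique solution. It is symmetric in the $\varphi_i$, because the problem is. Its integral over $x$ solves Polchinski's equation for the stated bare interaction.

The coefficients are smooth by induction. The point $x$ enters them only through earlier coefficients, $\eta_x$, and heat kernels of time at least $\varepsilon/2$. By interior parabolic regularity, all derivatives of these kernels have Gaussian bounds locally uniformly in $x$.

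Now allow leg $1$ anywhere on a tree, and drop the restriction on degrees. We claim that if $\varepsilon\le t\le1$ and $\|\varphi_i\|_t\le u_i$ for all $i$, then for some exponent $P=P(n,l)$,

$$|\partial_\varepsilon^\kappa V^t_{n,l}(x;\varphi)|\lesssim\varepsilon^{-\kappa/2}t^{(n-4-\kappa)/2}\Lambda_t^P\,W(x;u).$$

Step 1, with $r=0$ and $\tau=t$, gives (9) for $V$ with some exponent $q$. Step 2(a) then proves the claim for $n\ge6$.

For $n\le4$, write each test function as $\varphi^{(0)}+\dots+\varphi^{(3)}$, where $\varphi^{(r)}=\frac1{r!}\nabla^r\varphi(x)\cdot\eta_x^{\otimes r}$ for $r\le2$. Then

$$\|\varphi^{(r)}\|_s\lesssim t^{-r/2}(\sqrt s+d_x)^r(u(x)+u)\qquad(s\le t).$$

For $r\le2$ this follows from $|\nabla^j\eta_x^{\otimes r}|\lesssim d_x^{\max(r-j,0)}$. In that case it holds for all $s\le1$, and without the term $u$. For $r=3$ it follows from

$$|\nabla^j\varphi^{(3)}|\lesssim t^{-3/2}d_x^{\,3-j}\big(u(x)+t^{j/2}|\nabla^j\varphi|\big)\qquad(j\le3).$$

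This is Taylor's formula where $d_x\le\sqrt t$, because the 2-jet of $\varphi^{(3)}$ vanishes at $x$. Elsewhere it is the triangle inequality.

By Lemma 2, a tuple of such pieces of total order $r$ satisfies (9) with that $r$, multiplied by $t^{-r/2}$. If $n+r\ge5$, the bare term vanishes on the tuple, and Step 2(a) applies. Otherwise the tuple is a combination of the normalized monomials, and Step 2(b) applies. This proves the claim, and Step 4 extends it to $t>1$.

Finally, $\int W(x;u)\,dx\lesssim\|u_1\|_{L^1}\prod_{i\ge2}\sup u_i$. Integrating the bound for $\kappa=1$ over $x$ and $\varepsilon$ gives the convergence. ∎
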